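\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\frJ}{{\mathfrak J}}
\newcommand{\frs}{{\mathfrak s}}
\newcommand{\br}{{\mathbf r}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A new range for the divisor problem along Piatetski-Shapiro sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $1<c<19/15$ there is a $\delta>0$ such that
$$ \sum_{n\leq x} d(\lfloor n^c\rfloor) = cx\log x+(2\gamma_0-c)x+O(x^{1-\delta}). $$
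This extends the range $1<c<6/5$ of Wang and Zhang. We obtain the same range for sums of two squares and for the Fourier coefficients of holomorphic cusp forms of any level.
\end{abstract}
\maketitle

\section{Introduction and statement of result}

Let $c>1$ be a non-integer. The study of arithmetic functions along the sequence $\lfloor n^c\rfloor$ goes back to the prime number theorem of Piatetski-Shapiro \cite{PS}. We consider three such functions: the divisor function $d(m)$, the number $r(m)$ of representations of $m$ as a sum of two squares, and the normalized Fourier coefficients of a holomorphic cusp form
$$ f(z)=\sum_{m\geq1}\lambda_f(m)m^{(k-1)/2}e(mz) $$
of integral weight $k\geq 1$ for $\Gamma_1(M)$. Let $\gamma_0$ be Euler's constant.

\begin{Theorem}\label{main theorem}
Fix $f$ as above and let $1<c<19/15$. There is a $\delta>0$ such that
\begin{align*}
\sum_{n\leq x} d(\lfloor n^c\rfloor) &= cx\log x+(2\gamma_0-c)x+O(x^{1-\delta}),\\
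\sum_{n\leq x} r(\lfloor n^c\rfloor) &= \pi x+O(x^{1-\delta}),\\
\sum_{n\leq x} \lambda_f(\lfloor n^c\rfloor) &\ll x^{1-\delta}.
\end{align*}
\end{Theorem}

An asymptotic formula for the first sum was obtained by Arkhipov, Soliba and Chubarikov \cite{ASC} for $c<8/7$, and by L\"u and Zhai \cite{LZ} for $c<495/433$. Wang and Zhang \cite{WZ} reached $c<6/5$, with the error term $O(x/\log x)$, using Jutila's estimates \cite{Jut} for exponential sums with the divisor function. See also \cite{Zh} for related divisor functions. For cusp forms of level one, Baier and Zhao \cite{BZ} treated the harder sum over the prime values of $\lfloor n^c\rfloor$ for $c<8/7$. The value $6/5$ is what results from applying the $\rm GL(2)$ Weyl bound to each of the relevant exponential sums separately. We reach $19/15=1.2666\ldots$ by estimating these sums together. The formulas of Theorem \ref{main theorem} are expected to hold for all non-integral $c>1$, and we make no claim for $c\geq19/15$.

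From now on $\lambda$ stands for any one of $d$, $r$, $\lambda_f$, and $\gamma=1/c$. Let $V$ be a smooth function supported in $[1,2]$. For $N\geq 2$, $H\geq1$ and $0\leq u\leq1$, put
\begin{equation}\label{main object}
S(N,H)=\sum_{H\leq h<2H}\bigg|\sum_{m\geq1}\lambda(m)V\bigg(\frac{m+u}{N}\bigg)e\big(h(m+u)^\gamma\big)\bigg|, \qquad T=HN^\gamma.
\end{equation}
All our bounds for $S(N,H)$ are uniform in $u$. A standard argument, given in Section \ref{reduction section}, reduces the theorem to these sums.

\begin{Lemma}\label{reduction}
Let $3/4<\gamma<1$ and $0<\eta<1/16$. Suppose that for every $V$, and for both $\lambda$ and $\overline{\lambda}$, we have $S(N,H)\ll_V N^{1-\eta}$ whenever $H\leq N^{1-\gamma+\eta}$. Then for some $\delta>0$,
$$ \sum_{n\leq x}\lambda(\lfloor n^c\rfloor)=\gamma\sum_{m\leq x^c}\lambda(m)m^{\gamma-1}+O(x^{1-\delta}). $$
\end{Lemma}

Since $\lambda(m)\ll m^\epsilon$, we have $S(N,H)\ll HN^{1+\epsilon}$, and we must gain slightly more than a factor of $H$. Our main estimate is the following.

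\begin{Proposition}\label{main prop}
Let $3/4<\gamma<1$ and $1\leq H\leq N^{1/4}$. For any $K$ with $\max\{N^{1/2},3H^3\}\leq K\leq N$,
$$ S(N,H)^2\ll KN^{1+\epsilon}\big(H+N^{1-\gamma}\big)+\frac{N^{1+\epsilon}\,TH^{15/8}}{K^{1/2}}. $$
\end{Proposition}

To deduce the theorem, let $15/19<\gamma<1$ and take
$$\eta=\frac{19\gamma-15}{64},\qquad K=N^{\gamma-4\eta}.$$
Then $0<\eta<1/16$, $1-\gamma+\eta<4/19$ and $K\geq N^{3/4}$. So for large $N$ the proposition applies to all $H\leq N^{1-\gamma+\eta}$, and gives
$$ S(N,H)^2\ll N^{2-3\eta+\epsilon}+N^{2-(19\gamma-15)/8+5\eta+\epsilon}\ll N^{2-3\eta+\epsilon}. $$
The same holds for $\overline{\lambda}$, because $\overline{f(-\bar z)}$ is again a cusp form for $\Gamma_1(M)$. Hence Lemma \ref{reduction} applies. It is classical that $\sum_{m\leq y}\lambda(m)$ equals $y\log y+(2\gamma_0-1)y$, $\pi y$ and $0$ in the three cases, with error $O(y^{1/2+\epsilon})$. Theorem \ref{main theorem} follows by partial summation.

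\subsection*{Notations} We write $e(x)=\exp(2\pi ix)$. The letter $\epsilon$ stands for a small positive number, not necessarily the same at each occurrence. Implied constants may depend on $\gamma,\lambda,V$ and $\epsilon$, and $A\asymp B$ means $A\ll B\ll A$. A function \emph{has bounded derivatives} if it is smooth and its derivatives of each order $j\geq0$ are $O_j(1)$. A quantity is \emph{negligible} if it is $O_A(N^{-A})$ for every $A$.

\section{Outline of the proof}

This section is only a sketch, and nothing later depends on it. We ignore factors of $N^\epsilon$ and take the critical case $H=N^{1-\gamma}$, so that $T=N$. Jutila's bound \cite[Theorem 4.6]{Jut} for the inner sum in \eqref{main object} is $N^{1/2}T^{1/3}$; see \cite{AHLQ} for general level. It gives $S(N,H)\ll HN^{5/6}$, which suffices for $H<N^{1/6}$, that is, for $c<6/5$.

\subsection{Cauchy-Schwarz to remove $\lambda$} We write $S(N,H)$ as $\sum\lambda(m)b(m)$, where $b(m)$ contains the whole $h$-sum. Baier and Zhao \cite{BZ} also take advantage of this sum, within Jutila's method. Up to normalization, $\sum\lambda(m)b(m)$ is the inner product of an automorphic form with a Poincar\'e series supported in a tube of width $1/K$ about a closed horocycle. The Cauchy-Schwarz inequality removes the form, and unfolding leads roughly to
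$$ S(N,H)^2\ll K\sum_m|b(m)|^2+\frac{K}{N^{1/2}}\sum_{q\ll N/K}\frac{1}{q^{1/2}}\bigg|\sum_{m_1,m_2}b(m_1)\overline{b(m_2)}S(m_1,m_2;q)e\bigg(\frac{2\sqrt{m_1m_2}}{q}\bigg)\bigg|, $$
where $S(m_1,m_2;q)$ is the Kloosterman sum. The unfolding is the one behind the Kuznetsov formula and the spectral large sieve \cite{Kuz,DI}. Bounding horocycle integrals by Cauchy-Schwarz on the group is in the spirit of Venkatesh \cite{Ven}. The first term is $KHN$, so we take $K$ a little below $N/H$. The moduli $q$ then have size up to about $H$.

\subsection{Poisson summation and stationary phase} Poisson summation in $m_1,m_2$ produces about $H^2$ triples $\br=(q,r_1,r_2)$ with entries of size $H$ and $r_1r_2\equiv-1 \bmod q$. Each triple carries a sum over $h_1,h_2\asymp H$. If these double sums have size $\theta H^2$ on average, then
\begin{equation}\label{sketch bound}
S(N,H)^2\ll KHN+\theta\,\frac{N^2H^2}{K^{1/2}}.
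\end{equation}
With $K=N/H$ we need $\theta^2H^5<N$. The trivial value $\theta=1$ gives the range $c<5/4$.

Holowinsky, Munshi and Qi \cite{HMQ} passed the Weyl barrier for a single exponential sum by noticing that an off-diagonal term of this kind has an almost separable phase, and applying van der Corput's method to it. In our case, up to a function of $h_1$ and a function of $h_2$, the phase is
\begin{equation}\label{sketch phase}
\bigg(\frac{h_1h_2}{H^2}\bigg)^{\beta}\bigg(Y_\br+E_\br\bigg(\frac{h_1}{h_2}\bigg)\bigg),\qquad \beta=\frac{1}{2(1-\gamma)},\quad Y_\br\asymp K,\quad E_\br\ll \frac{K}{H^2}.
\end{equation}
Since $K$ is nearly $H^4$, van der Corput's method saves very little for a single triple. We use the average over $\br$ instead.

\subsection{Cauchy-Schwarz and the double large sieve} We shift $h_1$ by up to $D$ and $h_2$ by up to $D^2$, where $D=H^{1/4}$. This removes the separable part of the phase, and at $K=H^{15/4}$ it lowers the size of \eqref{sketch phase} to $H^2D^2$. Following Fouvry and Iwaniec \cite{FI}, we would now like to apply the double large sieve of Bombieri and Iwaniec \cite{BI}, with $\br$ on one side and $(h_1,h_2)$ on the other. The term $E_\br$ prevents this, since it still contributes $D^2$ to the phase. However, it depends only on $h_1/h_2$. So in a sector of angle $D^{-2}$ it can be absorbed into $Y_\br$.

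Two spacing problems remain. The $Y_\br$ are close to the values of a monomial in two variables, and a lemma from \cite{FI} applies to them. For $(h_1,h_2)$, we count pairs of lattice points that lie in the same sector and have nearly the same product, and the divisor bound is enough. We obtain $\theta=D^{-1/2}=H^{-1/8}$. Then \eqref{sketch bound} requires $H<N^{4/19}$, which is $c<19/15$.

\section{Preliminaries on automorphic forms}

Let $G={\rm SL}(2,\BR)$. The elements of $G$ with positive lower right entry are uniquely of the form
$$ g(x,y,v)=\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}\begin{pmatrix}1&0\\v&1\end{pmatrix},\qquad x,v\in\BR,\ y>0. $$
In these coordinates the Haar measure is $dg=y^{-2}dx\,dy\,dv$. Let $\sigma\in G$ have bottom row $(q,\bar a)$, and put $t=qx+\bar a$. The lower right entry of $\sigma g(x,y,v)$ is $ty^{-1/2}$. For $t>0$, matrix multiplication gives
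\begin{equation}\label{action}
\sigma g(x,y,v)=g\big(\sigma x,\ y/t^2,\ v+qy/t\big).
\end{equation}

We attach to $\lambda$ a subgroup $\Gamma\subset{\rm SL}(2,\BZ)$ and a function $\varphi$ on $\Gamma\backslash G$.
\begin{itemize}
\item For $\lambda=\lambda_f$, let $\Gamma=\Gamma_1(M)$ and $\varphi(g)=f(g\cdot i)j(g,i)^{-k}$, where $j$ is the usual factor of automorphy.
\item For $\lambda=r$, use the same definition with the weight one form $(\sum_{n\in\BZ}e(n^2z))^2$ and $\Gamma=\Gamma_1(4)$.
\item For $\lambda=d$, let $\Gamma={\rm SL}(2,\BZ)$ and $\varphi(g)=E^*(g\cdot i,1/2)$, where $E^*(z,s)$ is the completed Eisenstein series \cite[Section 3.4]{Iw}.
\end{itemize}
In each case $\Gamma$ contains the group $\Gamma_\infty$ of integral upper triangular unipotent matrices, and
\begin{equation}\label{fourier}
\int_0^1\varphi(g(x,y,0))e(-mx)\,dx=\frac{\lambda(m)}{\sqrt m}\CW(my),\qquad m\geq1.
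\end{equation}
Here $\CW(y)=y^{k/2}e^{-2\pi y}$ in the holomorphic cases, and $\CW(y)=2y^{1/2}K_0(2\pi y)$ for $\lambda=d$. We only use that $\CW$ is smooth and positive.

Let ${\rm ht}(g)$ be the largest imaginary part in the ${\rm SL}(2,\BZ)$-orbit of $g\cdot i$. The Fourier expansions at the cusps show that $\varphi(g)\ll{\rm ht}(g)^{1/2}\log(2+{\rm ht}(g))$. The right derivatives of an automorphic form obey the same growth bound as the form itself \cite[Chapter 5]{Bor}. If $1<Ny<2$ and $|v|<1$, then ${\rm ht}(g(x,y,v))\leq 2N$. For such $y,v$ and all $j\geq0$, we therefore have
\begin{equation}\label{growth}
\frac{\partial^j}{\partial v^j}\varphi(g(x,y,v))\ll_j N,\qquad\text{and also}\qquad \int_{\substack{g\in\Gamma\backslash G\\ {\rm ht}(g)\leq 2N}}|\varphi(g)|^2\,dg\ll N^\epsilon.
\end{equation}

The bound $\lambda(m)\ll m^\epsilon$ is needed only in Section \ref{reduction section}. For $\lambda_f$ it is due to Deligne \cite{Del}, and to Deligne and Serre \cite{DS} in weight one.

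\section{Stationary phase and exponential sums}

The leading term of the stationary phase expansion is enough for our purposes.

\begin{Lemma}[{\cite[Theorems 7.7.1 and 7.7.5]{Hor}}]\label{stationary phase}
Let $I,I'$ be fixed compact intervals with $I$ in the interior of $I'$. Let $w$ and $\Phi$ have bounded derivatives on $I'$, with $w$ supported in $I$ and $\Phi$ real. Suppose that $\pm\Phi''\gg1$ on $I'$, and that $\Phi'(t_0)=0$ for some $t_0\in I'$. Then for $X\gg1$,
$$ \int w(t)e(X\Phi(t))\,dt=\frac{w(t_0)\,e(X\Phi(t_0)\pm1/8)}{\sqrt{X|\Phi''(t_0)|}}+O(X^{-3/2}). $$
\end{Lemma}

We shall use the second derivative test \cite[Theorem 2.2]{GK}: if $F$ is real and $|F''|\asymp\Lambda$ on an interval $I$, then
\begin{equation}\label{second der test}
\sum_{n\in I}e(F(n))\ll |I|\Lambda^{1/2}+\Lambda^{-1/2}.
\end{equation}
We also use the Weyl--van der Corput inequality in the symmetric form of \cite{FI}. If $z(h)$ is supported on the integers in $[H,2H)$ and $D$ is an integer with $1\leq D\leq H$, then
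\begin{equation}\label{weyl}
\Big|\sum_h z(h)\Big|^2\leq\frac{4H}{D}\sum_{|s|<D}\bigg(1-\frac{|s|}{D}\bigg)\sum_h z(h+s)\overline{z(h-s)}.
\end{equation}
This follows by applying Cauchy-Schwarz to $D\sum_h z(h)=\sum_h\sum_{1\leq j\leq D}z(h+2j)$.

The next two lemmas are the double large sieve and a spacing estimate for monomials.

\begin{Lemma}[{\cite[Lemma 2.4]{BI}, \cite[Proposition 1]{FI}}]\label{dls}
Let $(x_i)$ and $(y_j)$ be finite families of real numbers with $|x_i|\leq A$ and $|y_j|\leq B$, and let $|a_i|,|b_j|\leq1$. Then
$$ \Big|\sum_{i,j}a_ib_je(x_iy_j)\Big|^2\ll(1+AB)\cdot\#\{(i,i'):|x_i-x_{i'}|\leq 1/B\}\cdot\#\{(j,j'):|y_j-y_{j'}|\leq 1/A\}. $$
\end{Lemma}

\begin{Lemma}[{\cite[Lemma 1]{FI}}]\label{FI spacing}
Fix nonzero real numbers $\alpha_1,\alpha_2$, and let $Q,L\geq1$ and $\Delta>0$. The number of integers $Q\leq q,q'<2Q$ and $L\leq \ell,\ell'<2L$ with
$$ |(q'/q)^{\alpha_1}-(\ell'/\ell)^{\alpha_2}|<\Delta $$
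is $O(QL\log(2QL)+\Delta Q^2L^2)$.
\end{Lemma}

\section{Reduction to exponential sums}\label{reduction section}

Here we prove Lemma \ref{reduction}. For a smooth function $W$ supported in $[1,2]$ and $N\geq1/2$, let
$$ \Lambda_N(W)=\sum_{n\geq1}\lambda(\lfloor n^c\rfloor)W\bigg(\frac{n^c}{N}\bigg)-\gamma\sum_{m\geq1}\lambda(m)m^{\gamma-1}W\bigg(\frac mN\bigg). $$
We first show that
\begin{equation}\label{smooth version}
\Lambda_N(W)\ll_W N^{\gamma-\eta/3}.
\end{equation}

We may assume that $N$ is large. Put $J=N^{\eta/2}$. Let $0\leq\chi\leq1$ be smooth, supported in $[0,1]$ and equal to $1$ on $[1/J,1-1/J]$, with $\chi^{(j)}\ll_j J^j$. Then $\lambda(\lfloor n^c\rfloor)=\sum_m\lambda(m)\chi(n^c-m)$ unless $n^c$ is within $1/J$ of an integer. By the Erd\H{o}s--Tur\'an inequality and \eqref{second der test}, the number of such $n\asymp N^\gamma$ is
$$ \ll \frac{N^\gamma}{J}+\sum_{j\leq J}\frac1j\big(j^{1/2}N^{1/2}+j^{-1/2}N^{\gamma-1/2}\big)\ll\frac{N^\gamma}{J}. $$
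Let $V(y)=\gamma y^{\gamma-1}W(y)$. We apply Poisson summation in $n$ and substitute $n^c=m+u$ in the integral. Up to $O(N^{\gamma+\epsilon}/J)$, the first sum in $\Lambda_N(W)$ becomes
$$ N^{\gamma-1}\sum_{h\in\BZ}\int_0^1\chi(u)\sum_{m\geq1}\lambda(m)V\bigg(\frac{m+u}{N}\bigg)e\big(h(m+u)^\gamma\big)\,du. $$
The term $h=0$ cancels the second sum in $\Lambda_N(W)$, up to the same error. Each integration by parts in $u$ gains a factor $JN^{1-\gamma}/|h|$, so the terms with $|h|>N^{1-\gamma+\eta}$ are negligible. By hypothesis the remaining terms contribute $O(N^{\gamma-\eta}\log N)$, where we take complex conjugates for $h<0$. This proves \eqref{smooth version}.

The linear functionals $N^{\eta/3-\gamma}\Lambda_N$ are thus pointwise bounded on the Fr\'echet space of smooth functions supported in $[1,2]$. By the uniform boundedness principle there is an integer $A$ such that
$$ \Lambda_N(W)\ll N^{\gamma-\eta/3}\max_{j\leq A}\|W^{(j)}\|_\infty $$
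uniformly in $N$ and $W$.

Let $1\leq Z\leq x$. In both sums of Lemma \ref{reduction}, replace the sharp cutoff at $x^c$ by a smooth one that falls from $1$ to $0$ on $[x^c,(1+1/Z)x^c]$. This costs $O(x^{1+\epsilon}/Z)$. A smooth partition of unity writes the new weight as a sum of functions $W(y/N)$ with $W^{(j)}\ll_j Z^j$, where $N\leq 2x^c$ runs over powers of $\sqrt2$. So the two sums differ by
$$O(x^{1+\epsilon}/Z+Z^Ax^{1-\eta/3}).$$
Taking $Z=x^{\eta/(3A+3)}$ proves the lemma. \qed

\section{Application of Cauchy-Schwarz and Poisson summation}\label{first cauchy}

The rest of the paper is devoted to Proposition \ref{main prop}. We may assume that $N$ is large.

\subsection{A Poincar\'e series} Fix a nonzero function $\rho\geq0$ in $C_c^\infty((1,2))$. Fix also a real function $\omega\in C_c^\infty((-1,1))$ with $\int\omega(v)\,dv=1$ and $\int v^j\omega(v)\,dv=0$ for $1\leq j\leq19$. The function
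$$ \CW^*(z)=z^{-1/2}\int\rho(y)\CW(zy)y^{-2}\,dy $$
is smooth and positive for $z>0$. Hence $U(y)=V(y)/\CW^*(y-u/N)$ is supported in $[1,2]$ and has bounded derivatives. For suitable numbers $\varepsilon_h$ of modulus one,
$$ S(N,H)=\sum_m\lambda(m)b(m)\CW^*\bigg(\frac mN\bigg),\qquad b(m)=U\bigg(\frac{m+u}{N}\bigg)\sum_{H\leq h<2H}\varepsilon_he\big(h(m+u)^\gamma\big). $$
Expanding the square and applying \eqref{second der test} to the terms with $h_1\neq h_2$, we find
\begin{equation}\label{norm b}
\sum_m|b(m)|^2\ll HN+H^2(T^{1/2}+N^{1-\gamma/2})\ll HN,
\end{equation}
since $H\leq N^{1/4}$ and $3/4<\gamma<1$.

Define a function $\Theta$ on $\Gamma_\infty\backslash G$ by
$$ \Theta(g(x,y,v))=\rho(Ny)\,K\omega(Kv)\sum_m b(m)e(-mx), $$
and by $\Theta=0$ on the rest of $G$. It is supported in
$$\Omega=\{g(x,y,v):1<Ny<2,\ |v|<1/K\}.$$
By \eqref{norm b},
\begin{equation}\label{norm Theta}
\|\Theta\|^2:=\int_{\Gamma_\infty\backslash G}|\Theta|^2\,dg\ll KHN^2.
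\end{equation}

Let $\CP(g)=\sum_{\sigma\in\Gamma_\infty\backslash\Gamma}\Theta(\sigma g)$. We unfold the integral of $\CP\varphi$ and expand $\varphi(g(x,y,v))$ in $v$ by Taylor's theorem. By the choice of $\omega$, together with \eqref{fourier} and \eqref{growth},
\begin{align*}
\int_{\Gamma\backslash G}\CP\varphi\,dg=\int_{\Gamma_\infty\backslash G}\Theta\varphi\,dg&=\sum_m\frac{\lambda(m)b(m)}{\sqrt m}\int\rho(Ny)\CW(my)\frac{dy}{y^2}+O(HN^3K^{-20})\\
&=N^{1/2}S(N,H)+O(1).
\end{align*}
The series $\CP$ is supported where ${\rm ht}(g)\leq2N$. So Cauchy-Schwarz, \eqref{growth} and a second unfolding give
\begin{equation}\label{after cauchy}
S(N,H)^2\ll 1+N^{-1+\epsilon}\int_{\Gamma\backslash G}|\CP|^2\,dg=1+N^{-1+\epsilon}\sum_{q\in\BZ}I_q,
\end{equation}
where
$$ I_q=\int_{\Gamma_\infty\backslash G}\overline{\Theta(g)}\sum_{\substack{\sigma\in\Gamma_\infty\backslash\Gamma\\ q(\sigma)=q}}\Theta(\sigma g)\,dg $$
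and $q(\sigma)$ is the lower left entry of $\sigma$. We have $I_0=\|\Theta\|^2$, and for $q\neq0$,
\begin{equation}\label{double cosets}
I_q=\sum_{\substack{\sigma\in\Gamma_\infty\backslash\Gamma/\Gamma_\infty\\ q(\sigma)=q}}\int_G\overline{\Theta(g)}\Theta(\sigma g)\,dg.
\end{equation}
Replacing $\sigma$ by $\sigma^{-1}$ shows that $I_{-q}=\overline{I_q}$.

Suppose that $g=g(x,y,v)$ and $\sigma g$ both lie in $\Omega$, where $\sigma$ has bottom row $(q,\bar a)$. By \eqref{action},
\begin{equation}\label{support}
2^{-1/2}<qx+\bar a<2^{1/2},\qquad |q|<3N/K.
\end{equation}
It therefore suffices to bound $|I_q|$ for $0\leq q<3N/K$.

\subsection{Diagonal contribution and small moduli} A coset $\Gamma_\infty\sigma$ is determined by its bottom row. By \eqref{support}, for given $g\in\Omega$ and $q$ there is at most one coset with $q(\sigma)=q$ and $\sigma g\in\Omega$. In \eqref{double cosets} we use
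$$ 2|\Theta(g)\Theta(\sigma g)|\leq|\Theta(g)|^2\mathbf 1_\Omega(\sigma g)+|\Theta(\sigma g)|^2\mathbf 1_\Omega(g), $$
and substitute $g\mapsto\sigma^{-1}g$ in the second term. After folding back, each term contributes at most $\|\Theta\|^2$. Hence $|I_q|\leq\|\Theta\|^2$ for all $q$.

Let $R_0$ be a large constant depending only on $\gamma$. By \eqref{norm Theta}, the terms of \eqref{after cauchy} with $|q|\leq R_0N/T$ contribute
\begin{equation}\label{diagonal}
\ll KHN^{1+\epsilon}\bigg(1+\frac NT\bigg)=KN^{1+\epsilon}(H+N^{1-\gamma}).
\end{equation}

We cover the remaining positive $q$ by $O(\log N)$ ranges $Q\leq q<2Q$ with $\max\{1,R_0N/T\}\leq Q\leq3N/K$. For each range put
$$ R=\frac{QT}{N},\qquad X=\frac NQ=\frac TR. $$
Then
\begin{equation}\label{ranges}
R_0\leq R\leq\frac{3T}{K},\qquad X\geq\frac K3\geq H^3.
\end{equation}

\subsection{Application of Poisson summation} Let $q>0$ and $\sigma=\big(\begin{smallmatrix}a&*\\q&\bar a\end{smallmatrix}\big)\in\Gamma$. The double coset of $\sigma$ is determined by $a \bmod q$, and $a\bar a\equiv1\bmod q$. With $t=qx+\bar a$ we have $x=(t-\bar a)/q$ and $\sigma x=(a-1/t)/q$. So by \eqref{action}, the integral in \eqref{double cosets} equals
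$$ \frac{NK}{q}\sum_{m_1,m_2}b(m_1)\overline{b(m_2)}\,e\bigg(-\frac{am_1+\bar am_2}{q}\bigg)\int_0^\infty\varpi_q(t)\,e\bigg(\frac{m_1/t+m_2t}{q}\bigg)dt, $$
where
$$ \varpi_q(t)=\iint\rho(y)\rho(y/t^2)\,\omega(v)\,\omega\bigg(v+\frac{qKy}{Nt}\bigg)\,dv\,\frac{dy}{y^2}. $$
This function is supported in $[2^{-1/2},2^{1/2}]$. It has bounded derivatives because $qK/N\ll1$.

We apply Poisson summation in $m_1$ and $m_2$, with dual variables $r_1\equiv a$ and $r_2\equiv-\bar a\bmod q$, and we use $y_i=m_i+u$ as variables of integration. Each pair $(r_1,r_2)$ arises from at most one double coset. Therefore
\begin{equation}\label{after poisson}
|I_q|\leq\frac{NK}{q}\sum_{\substack{r_1,r_2\in\BZ\\ r_1r_2\equiv-1\bmod q}}\bigg|\sum_{H\leq h_1,h_2<2H}\varepsilon_{h_1}\overline{\varepsilon_{h_2}}\,\frJ_\br(h_1,h_2)\bigg|.
\end{equation}
Here $\br=(q,r_1,r_2)$, and
\begin{align*}
\frJ_\br(h_1,h_2)&=\int_0^\infty\varpi_q(t)\,e\bigg(-\frac{u(t+1/t)}{q}\bigg)\,\widehat U\bigg(h_1,\frac{r_1-1/t}{q}\bigg)\overline{\widehat U\bigg(h_2,\frac{r_2+t}{q}\bigg)}\,dt,\\
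\widehat U(h,\alpha)&=\int U(y/N)\,e(hy^\gamma-\alpha y)\,dy.
\end{align*}

\section{Analysis of the integrals}

Throughout, $Q\leq q<2Q$ and
$$ \kappa=\frac{1}{1-\gamma}>4,\qquad\beta=\frac\kappa2. $$

\subsection{\texorpdfstring{The $y$-integrals}{The y-integrals}} With $\alpha'=\alpha N/T=\alpha Q/R$ we have
$$ \widehat U(h,\alpha)=N\int U(y)\,e\big(T((h/H)y^\gamma-\alpha'y)\big)\,dy. $$
On the support of $U$, the derivative of $(h/H)y^\gamma$ lies in $[1/2,2]$. In our application $|q\alpha-r_i|\leq2$. If $r_i\notin[R/4,8R]$, then $\alpha'\notin[1/3,3]$ since $R\geq R_0$, and integration by parts gives
$$\widehat U(h,\alpha)\ll_A N\big(T(1+|r_i|/R)\big)^{-A}.$$
Such terms make a negligible contribution to \eqref{after poisson}. We may therefore restrict $\br$ to
$$ \CR=\{(q,r_1,r_2):\ Q\leq q<2Q,\quad R/4\leq r_1,r_2\leq8R,\quad r_1r_2\equiv-1\bmod q\}. $$
By the divisor bound, $\#\CR\ll R^{2}N^\epsilon$.

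For $\br\in\CR$ we have $\alpha'\asymp1$. The function $hy^\gamma-\alpha y$ is stationary at $y=(\gamma h/\alpha)^\kappa\asymp N$, and Lemma \ref{stationary phase} gives
\begin{equation}\label{Uhat}
\widehat U(h,\alpha)=\frac{N}{T^{1/2}}\bigg\{U_1\bigg(\frac hH,\alpha'\bigg)e\bigg(\frac{(\gamma h)^\kappa\alpha^{1-\kappa}}{\kappa-1}\bigg)+O\bigg(\frac1T\bigg)\bigg\},
\end{equation}
where $U_1$ has bounded derivatives.

\subsection{\texorpdfstring{The $t$-integral}{The t-integral}} Put
$$ Z_i=\frac1q\bigg(\frac{\gamma h_iq}{r_i}\bigg)^\kappa. $$
Since $HQ/R=N^{1-\gamma}$, we have $Z_i\asymp X$. Define
$$ p(t,\tau)=\frac{(1-\tau t)^{1-\kappa}-1}{(\kappa-1)\tau}=t+\frac\kappa2\tau t^2+\cdots, $$
which is analytic at $\tau=0$, and
$$\Phi(t;Z_1,Z_2,\tau_1,\tau_2)=Z_1\,p(1/t,\tau_1)+Z_2\,p(t,-\tau_2).$$
When \eqref{Uhat} is inserted into $\frJ_\br$, the phase of the main term is exactly
\begin{equation}\label{t phase}
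\frac{r_1Z_1-r_2Z_2}{\kappa-1}+\Phi(t;Z_1,Z_2,1/r_1,1/r_2).
\end{equation}

Let $\zeta=Z_1/Z_2$ range over a fixed compact subinterval of $(0,\infty)$. We take this interval large enough to contain $(\varrho\,r_2/r_1)^\kappa$ for all $\varrho\in[1/10,10]$ and $\br\in\CR$. At $\tau_1=\tau_2=0$ we have $\Phi=Z_1/t+Z_2t$, which is strictly convex and has its critical point at $t=\zeta^{1/2}$. Fix a compact interval $I'\subset(0,\infty)$ whose interior contains these points and $[2^{-1/2},2^{1/2}]$.

Suppose that $R_0$ is large enough and $|\tau_i|\leq4/R_0$. Then $\Phi''\asymp\sqrt{Z_1Z_2}$ on $I'$. By the implicit function theorem, $\Phi$ has a unique critical point in $I'$, and this point is a smooth function of $(\zeta,\tau_1,\tau_2)$. Hence the critical value is $\sqrt{Z_1Z_2}$ times a smooth function of $(\zeta,\tau_1,\tau_2)$. Its first derivatives in $\tau_1,\tau_2$ at the origin are those of $\Phi$ at $t=\zeta^{1/2}$, namely $\kappa Z_2/2$ and $-\kappa Z_1/2$. By Taylor's theorem, the critical value at $\tau_i=1/r_i$ is
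\begin{equation}\label{critical value}
2\sqrt{Z_1Z_2}+\frac\kappa2\bigg(\frac{Z_2}{r_1}-\frac{Z_1}{r_2}\bigg)+\sqrt{Z_1Z_2}\,F_\br(\zeta),\qquad F_\br^{(j)}(\zeta)\ll_j R^{-2}\quad(j\geq0).
\end{equation}
We set
\begin{equation}\label{Y and E}
Y_\br=2(\gamma H)^\kappa q^{\kappa-1}(r_1r_2)^{-\beta},\qquad E_\br(\varrho)=\frac{Y_\br}{2}F_\br\big((\varrho\,r_2/r_1)^\kappa\big),
\end{equation}
so that $2\sqrt{Z_1Z_2}=Y_\br(h_1h_2/H^2)^\beta$. We now apply Lemma \ref{stationary phase} to the $t$-integral. The two error terms are $O(N^2T^{-2})$ and $O(N^2T^{-1}X^{-3/2})$. As $T\geq X$, we have proved the following.

\begin{Lemma}\label{sp lemma}
For $\br\in\CR$ and $H\leq h_1,h_2<2H$,
$$ \frJ_\br(h_1,h_2)=\frac{N^2}{TX^{1/2}}\,w_\br\bigg(\frac{h_1}{H},\frac{h_2}{H}\bigg)e\bigg(\theta_{\br,1}(h_1)+\theta_{\br,2}(h_2)+\psi_\br\bigg(\frac{h_1}{H},\frac{h_2}{H}\bigg)\bigg)+O\bigg(\frac{N^2}{TX}\bigg). $$
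Here $w_\br$ has bounded derivatives on $[1,2]^2$, the functions $\theta_{\br,i}$ are real, and
$$ \psi_\br(z_1,z_2)=(z_1z_2)^\beta\big(Y_\br+E_\br(z_1/z_2)\big). $$
Moreover $Y_\br\asymp X$, and $E_\br^{(j)}\ll_j X/R^2$ on $[1/10,10]$ for all $j\geq0$.
\end{Lemma}

\begin{Remark}
The middle term of \eqref{critical value} can be as large as $X/R$. But $Z_1$ does not involve $h_2$, and $Z_2$ does not involve $h_1$. This term therefore goes into $\theta_{\br,1}$ and $\theta_{\br,2}$, together with the first term of \eqref{t phase}. That is why $E_\br$ is as small as $X/R^2$.
\end{Remark}

Let
$$ \CB_\br=\max_{|x_1|,|x_2|\leq1}\bigg|\sum_{H\leq h_1,h_2<2H}x_1(h_1)x_2(h_2)\,e\bigg(\psi_\br\bigg(\frac{h_1}{H},\frac{h_2}{H}\bigg)\bigg)\bigg|, $$
where the maximum is over all pairs of complex sequences bounded by $1$. We insert Lemma \ref{sp lemma} into \eqref{after poisson} and remove $w_\br$ by partial summation. This gives
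\begin{equation}\label{before second cauchy}
\frac1N\sum_{Q\leq q<2Q}|I_q|\ll\frac{KN}{T}\bigg(X^{1/2}\sum_{\br\in\CR}\CB_\br+R^{2}H^2N^\epsilon\bigg).
\end{equation}

\section{Cauchy-Schwarz and the double large sieve}

It remains to find cancellation in $\CB_\br$ on average over $\br$.

\begin{Lemma}\label{bilinear lemma}
With $R$ and $X$ as in \eqref{ranges},
$$ \sum_{\br\in\CR}\CB_\br\ll N^\epsilon\big(R^2H^{15/8}+X^{1/2}RH\big). $$
\end{Lemma}

If $H$ is bounded or $X>R^2H^2$, this follows from $\CB_\br\ll H^2$. So we assume that $H$ is large and that
$$ D=\Big\lfloor\min\Big\{H^{1/4},\ \frac{R^2H^2}{X}\Big\}\Big\rfloor\geq1. $$
We have to show that $\sum_\br\CB_\br\ll N^\epsilon R^2H^2D^{-1/2}$. Since $X\geq H^3$, we have
\begin{equation}\label{D conditions}
D^4\leq H\leq R^2,\qquad XD\leq R^2H^2.
\end{equation}

\subsection{\texorpdfstring{Spacing of the numbers $Y_\br$}{Spacing of the numbers Y}} For $\br\in\CR$ write $r_1r_2=q\ell-1$, so that $\ell$ is a positive integer with $\ell\asymp R^2/Q$. We split $\CR$ into $O(1)$ subsets, on each of which $L\leq\ell<2L$ for some $L\geq1$ with $QL\asymp R^2$. It is enough to treat one subset, which we again call $\CR$. By \eqref{Y and E},
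$$ Y_\br=2(\gamma H)^\kappa q^{\beta-1}\ell^{-\beta}\big(1+O(R^{-2})\big). $$
Each pair $(q,\ell)$ comes from $O(N^\epsilon)$ triples, and $\beta>2$. So Lemma \ref{FI spacing} gives, for every $\Delta>0$,
\begin{equation}\label{Y spacing}
\#\{(\br,\br')\in\CR^2:|Y_\br-Y_{\br'}|\leq\Delta X\}\ll N^\epsilon(R^2+\Delta R^4).
\end{equation}

\subsection{Two Weyl shifts} For $1\leq s_1<D$ put
$$\psi_{\br,s_1}(h_1,h_2)=\psi_\br\bigg(\frac{h_1+s_1}{H},\frac{h_2}{H}\bigg)-\psi_\br\bigg(\frac{h_1-s_1}{H},\frac{h_2}{H}\bigg).$$
We apply Cauchy-Schwarz in $h_2$, followed by \eqref{weyl} in $h_1$, and get
$$ \CB_\br^2\ll\frac{H^4}{D}+\frac{H^2}{D}\sum_{1\leq s_1<D}\ \sum_{H+s_1\leq h_1<2H-s_1}\bigg|\sum_{H\leq h_2<2H}e\big(\psi_{\br,s_1}(h_1,h_2)\big)\bigg|. $$
The arbitrary coefficients have disappeared. Next we apply Cauchy-Schwarz in $(s_1,h_1)$, and then \eqref{weyl} in $h_2$ with $D^2$ in place of $D$. We sum over $h_1$ before taking absolute values. The result is
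\begin{equation}\label{after weyl}
\CB_\br^4\ll\frac{H^8}{D^2}+\frac{H^6}{D^3}\sum_{1\leq s_1<D}\ \sum_{1\leq s_2<D^2}|\Sigma_\br(s_1,s_2)|,
\end{equation}
where
$$ \Sigma_\br(s_1,s_2)=\sum_{\substack{H+s_i\leq h_i<2H-s_i\\ i=1,2}}e\big(\psi_{\br,s_1}(h_1,h_2+s_2)-\psi_{\br,s_1}(h_1,h_2-s_2)\big). $$
By \eqref{after weyl} and H\"older's inequality, Lemma \ref{bilinear lemma} will follow once we prove that, for each $s_1,s_2$,
\begin{equation}\label{goal}
\sum_{\br\in\CR}|\Sigma_\br(s_1,s_2)|\ll\frac{N^\epsilon R^2H^2}{D^2}.
\end{equation}

Fix $s_1,s_2$ and put
$$ \mu=\frac{4\beta^2s_1s_2}{H^2},\qquad X_1=\frac{Xs_1s_2}{H^2}. $$
By \eqref{ranges} and \eqref{D conditions},
\begin{equation}\label{X1}
H\leq X_1\leq R^2D^2.
\end{equation}
For a function $\phi$ of $z=(z_1,z_2)$, let $\langle\phi\rangle(z)$ be its mean value over the rectangle centred at $z$ with half-sides $s_1/H$ and $s_2/H$. Direct differentiation shows that
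$$ \frac{\partial^2\psi_\br}{\partial z_1\partial z_2}=\beta^2(z_1z_2)^{\beta-1}\big(Y_\br+\widetilde E_\br(z_1/z_2)\big),\qquad \widetilde E_\br(\varrho)=E_\br(\varrho)-\frac1{\beta^2}\Big(\varrho\frac{d}{d\varrho}\Big)^2E_\br(\varrho). $$
The function $\widetilde E_\br$ obeys the same bounds as $E_\br$. The phase in $\Sigma_\br(s_1,s_2)$ is
\begin{equation}\label{differenced phase}
\mu\,\big\langle(z_1z_2)^{\beta-1}\big(Y_\br+\widetilde E_\br(z_1/z_2)\big)\big\rangle,\qquad\text{evaluated at } z=(h_1/H,h_2/H).
\end{equation}

\subsection{Separation of variables in a sector} We split the pairs $h=(h_1,h_2)$ in $\Sigma_\br(s_1,s_2)$ into $O(D^2)$ sectors
$$ \frs:\quad\varrho_\frs\leq h_1/h_2<\varrho_\frs+D^{-2},\qquad 1/2\leq\varrho_\frs\leq2. $$
These do not depend on $\br$. On $\frs$, we write \eqref{differenced phase} as $\mu Y_{\br,\frs}\,\xi(z)+\mu\langle\phi_{\br,\frs}\rangle(z)$, where
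$$ Y_{\br,\frs}=Y_\br+\widetilde E_\br(\varrho_\frs),\qquad\xi=\big\langle(z_1z_2)^{\beta-1}\big\rangle,\qquad \phi_{\br,\frs}(z)=(z_1z_2)^{\beta-1}\big(\widetilde E_\br(z_1/z_2)-\widetilde E_\br(\varrho_\frs)\big). $$

Introduce the coordinates
$$ \nu_1=z_1z_2,\qquad\nu_2=D^2(z_1/z_2-\varrho_\frs). $$
In these coordinates the sector lies in $[1,4]\times[0,1]$. On a fixed neighbourhood of this rectangle, $z$ has bounded derivatives as a function of $\nu$. Moreover
$$ \phi_{\br,\frs}=\nu_1^{\beta-1}\big(\widetilde E_\br(\varrho_\frs+\nu_2D^{-2})-\widetilde E_\br(\varrho_\frs)\big) $$
and all its $\nu$-derivatives are $O(XR^{-2}D^{-2})$.

The averaging rectangle is symmetric about its centre, and its sides are $O(D^2/H)$. So by Taylor's theorem, $\langle\phi_{\br,\frs}\rangle-\phi_{\br,\frs}$ and all its derivatives are $O(XR^{-2}D^4H^{-2})$. This is again $O(XR^{-2}D^{-2})$ by \eqref{D conditions}. Hence $\mu\langle\phi_{\br,\frs}\rangle$ and all its $\nu$-derivatives are $O(X_1R^{-2}D^{-2})$, which is $O(1)$ by \eqref{X1}.

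We multiply $e(\mu\langle\phi_{\br,\frs}\rangle)$ by a fixed smooth cutoff in $\nu$ and expand in a Fourier series. On $\frs$ this gives
$$ e\big(\mu\langle\phi_{\br,\frs}\rangle\big)=\sum_{\mathbf n\in\BZ^2}C_{\br,\frs}(\mathbf n)\,e(\mathbf n\cdot\nu/10),\qquad C_{\br,\frs}(\mathbf n)\ll(1+|\mathbf n|)^{-3}, $$
uniformly in $\br$ and $\frs$. It follows that
\begin{equation}\label{separated}
\sum_{\br\in\CR}|\Sigma_\br(s_1,s_2)|\ll\sup_{\mathbf n}\sum_\frs\sum_{\br\in\CR}\bigg|\sum_{h\in\frs}e(\mathbf n\cdot\nu/10)\,e\big(\mu Y_{\br,\frs}\,\xi(h/H)\big)\bigg|.
\end{equation}

For each sector we apply Lemma \ref{dls} to the points $\mu Y_{\br,\frs}\ll X_1$ and $\xi(h/H)\ll1$. If $\mu|Y_{\br,\frs}-Y_{\br',\frs}|\ll1$, then
$$|Y_\br-Y_{\br'}|\ll X(X_1^{-1}+R^{-2}).$$
By \eqref{Y spacing}, there are $O(N^\epsilon R^2(1+R^2/X_1))$ such pairs $(\br,\br')$. Applying Cauchy-Schwarz to the sum over $\frs$ in \eqref{separated}, we arrive at
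\begin{equation}\label{after dls}
\bigg(\sum_{\br\in\CR}|\Sigma_\br(s_1,s_2)|\bigg)^2\ll N^\epsilon D^2R^2(X_1+R^2)\,\CN.
\end{equation}
Here $\CN$ is the number of pairs $h,h'$ that lie in a common sector and satisfy $|\xi(h/H)-\xi(h'/H)|\ll1/X_1$.

\subsection{Spacing of the lattice points} We claim that
\begin{equation}\label{h spacing}
\CN\ll H^{2+\epsilon}\bigg(1+\frac{H^2}{D^2X_1}\bigg).
\end{equation}

Since the averaging rectangle is symmetric, the gradient of $\xi(z)-(z_1z_2)^{\beta-1}$ is $O(D^4/H^2)$ on $[1,2]^2$. Let $z=h/H$ and $z'=h'/H$ be a pair counted by $\CN$. Then
$$ |z_1z_2-z_1'z_2'|\ll\frac1{X_1}+\frac{D^4}{H^2}|z-z'|,\qquad |z-z'|\ll|z_1z_2-z_1'z_2'|+\frac1{D^2}, $$
the second bound because $h$ and $h'$ lie in the same sector. As $D^4/H^2\leq1/H$ is small, these combine to give $|z_1z_2-z_1'z_2'|\ll 1/X_1+D^2/H^2$. This is $O(1/H)$ by \eqref{D conditions} and \eqref{X1}, so $|z-z'|\ll D^{-2}$.

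Put $j_1=h_1'-h_1$ and $j_2=h_2-h_2'$. Then $h_1'h_2'-h_1h_2=j_1h_2'-j_2h_1$, and we have shown that
$$ j_1,j_2\ll\frac{H}{D^2},\qquad |j_1h_2'-j_2h_1|\ll B:=D^2+\frac{H^2}{X_1}. $$
The four integers $j_1,j_2,h_1,h_2'$ determine $h$ and $h'$.

There are $O(H^2)$ solutions with $j_1=j_2=0$. Suppose next that $j_2\neq0$. There are $O(H^2/D^2)$ choices for $(j_1,h_2')$, and then $O(B)$ choices for the nonzero integer $j_2h_1$. Each of these factors in $O(H^\epsilon)$ ways. The case $j_1\neq0$ is symmetric. Thus $\CN\ll H^2+H^{2+\epsilon}B/D^2$, which is \eqref{h spacing}.

We insert \eqref{h spacing} into \eqref{after dls} and use \eqref{X1}. This gives
\begin{align*}
\bigg(\sum_{\br\in\CR}|\Sigma_\br(s_1,s_2)|\bigg)^2&\ll N^\epsilon\bigg(D^2R^2H^2(X_1+R^2)+R^2H^4+\frac{R^4H^4}{X_1}\bigg)\\
&\ll N^\epsilon R^4H^4\bigg(\frac{D^4}{H^2}+\frac1{R^2}+\frac1H\bigg).
\end{align*}
By \eqref{D conditions}, each term in the last bracket is at most $D^{-4}$. This proves \eqref{goal}, and with it Lemma \ref{bilinear lemma}. \qed

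\subsection{\texorpdfstring{Estimating $S(N,H)$}{Estimating S(N,H)}} We combine \eqref{before second cauchy} with Lemma \ref{bilinear lemma} and substitute $X=T/R$. Since $R\leq3T/K$,
\begin{align*}
\frac1N\sum_{Q\leq q<2Q}|I_q|&\ll\frac{KN^{1+\epsilon}}{T}\Big(T^{1/2}R^{3/2}H^{15/8}+TH+R^2H^2\Big)\\
&\ll N^{1+\epsilon}\bigg(\frac{TH^{15/8}}{K^{1/2}}+KH+\frac{TH^2}{K}\bigg).
\end{align*}
The last term is dominated by the first, because $K\geq H^3$. Summing over the $O(\log N)$ values of $Q$ in \eqref{after cauchy} and adding \eqref{diagonal}, we conclude that
$$ S(N,H)^2\ll KN^{1+\epsilon}(H+N^{1-\gamma})+\frac{N^{1+\epsilon}\,TH^{15/8}}{K^{1/2}}. $$
This establishes Proposition \ref{main prop}, and hence Theorem \ref{main theorem}. \qed

\begin{thebibliography}{99}

\bibitem{AHLQ} K. Aggarwal, R. Holowinsky, Y. Lin and Z. Qi, A Bessel delta method and exponential sums for $\rm GL(2)$, \emph{Q. J. Math.} 71 (2020), 1143--1168.

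\bibitem{ASC} G. I. Arkhipov, K. M. Soliba and V. N. Chubarikov, On the sum of values of a multidimensional divisor function on a sequence of type $[n^c]$, \emph{Moscow Univ. Math. Bull.} 54 (1999), 28--36.

\bibitem{BZ} S. Baier and L. Zhao, On Hecke eigenvalues at Piatetski-Shapiro primes, \emph{J. Lond. Math. Soc. (2)} 81 (2010), 175--201.

\bibitem{BI} E. Bombieri and H. Iwaniec, On the order of $\zeta(\frac12+it)$, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 13 (1986), 449--472.

\bibitem{Bor} A. Borel, \emph{Automorphic forms on ${\rm SL}_2(\mathbf R)$}, Cambridge Tracts in Mathematics 130, Cambridge University Press, 1997.

\bibitem{Del} P. Deligne, La conjecture de Weil. I, \emph{Publ. Math. IH\'ES} 43 (1974), 273--307.

\bibitem{DS} P. Deligne and J.-P. Serre, Formes modulaires de poids $1$, \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} 7 (1974), 507--530.

\bibitem{DI} J.-M. Deshouillers and H. Iwaniec, Kloosterman sums and Fourier coefficients of cusp forms, \emph{Invent. Math.} 70 (1982), 219--288.

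\bibitem{FI} \'E. Fouvry and H. Iwaniec, Exponential sums with monomials, \emph{J. Number Theory} 33 (1989), 311--333.

\bibitem{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's method of exponential sums}, Cambridge University Press, 1991.

\bibitem{HMQ} R. Holowinsky, R. Munshi and Z. Qi, Beyond the Weyl barrier for $\rm GL(2)$ exponential sums, \emph{Adv. Math.} 426 (2023); arXiv:2104.05157.

\bibitem{Hor} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, second edition, Springer, 1990.

\bibitem{Iw} H. Iwaniec, \emph{Spectral methods of automorphic forms}, second edition, American Mathematical Society, 2002.

\bibitem{Jut} M. Jutila, \emph{Lectures on a method in the theory of exponential sums}, Tata Institute Lectures on Mathematics and Physics 80, Springer, 1987.

\bibitem{Kuz} N. V. Kuznetsov, The Petersson conjecture for cusp forms of weight zero and the Linnik conjecture. Sums of Kloosterman sums, \emph{Mat. Sb.} 111(153) (1980), 334--383.

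\bibitem{LZ} G. L\"u and W. Zhai, The sum of multidimensional divisor functions on a special sequence, \emph{Adv. Math. (China)} 32 (2003), 660--664.

\bibitem{PS} I. I. Piatetski-Shapiro, On the distribution of prime numbers in sequences of the form $[f(n)]$, \emph{Mat. Sb.} 33 (1953), 559--566.

\bibitem{Ven} A. Venkatesh, Sparse equidistribution problems, period bounds and subconvexity, \emph{Ann. of Math. (2)} 172 (2010), 989--1094.

\bibitem{WZ} H. Wang and Y. Zhang, On the divisor function over Piatetski-Shapiro sequences, \emph{Czechoslovak Math. J.} 73 (2023), 613--620.

\bibitem{Zh} W. Zhang, On general divisor functions over Piatetski-Shapiro sequences, arXiv:2304.10119.

\end{thebibliography}

\end{document}
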